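\documentclass[12pt]{article}
\usepackage{amsmath}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}

\begin{document}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace*{5mm}
\begin{center}
{\bf A CALIBRATION-FREE $\tau$-POLARISATION TEST FOR THE
$H/A\to\tau^+\tau^-$ SIGNAL AT THE LHC}\\
\vspace*{1.5cm}
{\bf ABSTRACT}
\end{center}
\noindent
Existing $\tau$-polarisation tests for $H/A\to\tau^+\tau^-$ compare the data
with simulated templates. We show that no template is needed. For any
equal-polarisation source, such as Drell-Yan, two $\tau$-jets from parents of
equal $p_T$ have a positive semidefinite joint distribution, whatever the decay
dynamics, the common detector response and the production spectrum. In
particular, at most half of the events can contain exactly one hard charged
prong. The Higgs signal violates this bound. We construct a test valid at every
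sample size, prove that its significance grows at the best rate possible without
calibration, and find the exact signal strength it requires. We also extend the
bound to unequal momenta and $t\bar t$ events.
\vfill\eject

\noindent
The heavy neutral Higgs bosons $H$ and $A$ of the Minimal Supersymmetric Standard
Model have enhanced couplings to $b$-quarks and $\tau$-leptons at large
$\tan\beta$. This makes $\tau^+\tau^-$ a leading search channel for them at the
Large Hadron Collider (LHC). An excess in this channel could, however, also come
from an underestimated background or from a new vector boson. The
$\tau$-polarisations tell these cases apart \cite{BHM}. Let $P_\tau=\pm1$ denote
the helicity of a $\tau^-$, or minus the helicity of a $\tau^+$. Up to mass and
radiative corrections, the combinations produced are
\beq
H/A:\ (+-),\,(-+);\qquad \gamma^*,Z,Z':\ (++),\,(--);\qquad t\bar t:\ (--).
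\label{pol}
\eeq

Moretti and Roy \cite{MR} turned this into a test based on the fraction $R$ of
the $\tau$-jet momentum carried by the charged prong. They counted events in the
asymmetric region, where one jet has $R>0.8$ and the other has $0.2<R<0.8$. For a
200~GeV Higgs mass their parton level simulation put 55\% of the signal there,
against 43\% of the Drell-Yan (DY) background, a difference above $5\sigma$ for
about 1000 events. Other studies have used the visible energies
\cite{PRWW,RBS,Spinner}. Most recently, the optimal polarimetric variables
\cite{DDDR} have been reconstructed with machine learning and applied to separate
Higgs from $Z$ decays \cite{WR}.

All these methods take the background distribution from a simulation. That
distribution depends on the hadronic decay model, on the detector and, through
the cuts, on the $\tau$ spectrum. For example, if the probability for a hard
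prong in a $(++)$ sample is 0.65 instead of an assumed 0.75, the asymmetric
fraction moves from 37.5\% to 45.5\%. Modelling errors matter in practice: the
ATLAS result for $Z$ decays,
$P_\tau=-0.14\pm0.02\,({\rm stat})\pm0.04\,({\rm syst})$, is limited by
systematics \cite{ATLAS}.

Here we shall replace the simulated background by an inequality, and find the
best test that can be made without any calibration. The starting point is a
standard fact of probability: two variables that are conditionally independent
and identically distributed cannot be negatively correlated \cite{Mai}. A similar
argument underlies the Cauchy-Schwarz test of photon correlations \cite{Clauser},
and conditional independence has been used to model dijets \cite{LHCO}. Pair
correlations have also been used to infer the analysing power when the spin state
is known \cite{CLEO,Wang,ACM}. We shall instead test the spin state while leaving
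the whole analyser unknown. To our knowledge, this has not been done for the
signal (\ref{pol}). All our results are analytic.

Let us first specify the selection, treating the decay products as collinear with
the $\tau$. Each $\tau$-jet is placed in one of $n$ bins $u$. The bins may depend
on its $p_T$, $R$, decay mode or any classifier output, but not on its charge or
its azimuthal orientation about the $\tau$ axis. We allow arbitrary single-jet
cuts, and arbitrary cuts on the rest of the event. The latter include the
$\Delta\phi$ and $M_{\tau\tau}$ cuts of Ref.~\cite{MR}, since the reconstructed
$\tau$ momenta depend only on the two jet directions and the recoil. We do not
allow cuts that link the two decays, such as a cut on the harder jet alone or on
$p_T^{\rm miss}$. The second of these can be replaced by a cut on the recoil. The
subscripts 1 and 2 will refer to the $\tau^-$ and the $\tau^+$.

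Let $\xi$ stand for the rest of the event, the production variables and the state
of the detector. Given $\xi$ and the polarisations, the two jets are taken to be
formed and recorded independently. The azimuthal averages remove the off-diagonal
elements of the spin density matrix. Let $D_\lambda(u|\xi)$ be the probability
that a $\tau$ with $P_\tau=\lambda$ is accepted in bin $u$. We call a pair
{\em matched} if this function is the same for both $\tau$'s. By CP invariance of
the decay, this holds when they have equal $p_T$ and enter equivalent parts of a
charge-symmetric detector. Equal $p_T$ is automatic for DY and $b\bar b\to H/A$
at the Born level, and we shall relax it later. The expected numbers of matched
pairs are
\beq
K(u,v)=\int d\xi\sum_{\lambda,\lambda'}f_{\lambda\lambda'}(\xi)\,
D_\lambda(u|\xi)\,D_{\lambda'}(v|\xi),
\label{K}
\eeq
where $f_{\lambda\lambda'}\ge0$ are the production rates. A background has
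$f_{+-}=f_{-+}=0$. We call a test {\em calibration-free} if it keeps its stated
false-alarm probability for all $D_\pm$, $f_{++}$ and $f_{--}$.

A decay model will be needed to study the power of the test, and for one of the
extensions to unmatched pairs. We take $\tau\to\pi\nu$ and $\rho\nu$ in the ratio
$12:26$, with massless pions, a narrow $\rho$ and $r=m_\rho^2/m_\tau^2=0.19$. At
decay angle $\theta$ the $\rho$ carries a momentum fraction
$x=\cos^2\frac\theta2+r\sin^2\frac\theta2$. For $P_\tau=+1$ its longitudinal and
transverse amplitudes are $\cos\frac\theta2$ and $\sqrt{2r}\sin\frac\theta2$, and
for $P_\tau=-1$ the sine and cosine are interchanged. The boost to the laboratory
rotates the $\rho$ spin by an angle $\omega$, with
$\tan\frac\omega2=\sqrt r\tan\frac\theta2$ \cite{BHM}. The longitudinal
amplitudes then become $\cos\frac\theta2$ and $(1-2r/x)\sin\frac\theta2$,
respectively. In a common normalisation, the $x$ distributions of the $\pi$,
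$\rho_L$ and $\rho_T$ are therefore
\beq
\begin{array}{ll}
\Pi_+=2\gamma x, & \Pi_-=2\gamma(1-x),\\[1mm]
L_+=2(x-r), & L_-=2(1-x)(1-2r/x)^2,\\[1mm]
T_+=4r(1-x),\qquad & T_-=2(1-x)+4r(x-r)-L_-,
\end{array}
\label{model}
\eeq
with $\gamma=\frac{12}{26}(1-r)^2(1+2r)=0.418$, and $x>r$ for the $\rho$. The
pion has $R=1$. The variable $y=2R-1$ is distributed as $\frac32y^2$ for $\rho_L$
and $\frac34(1-y^2)$ for $\rho_T$. Hence the regions $R>0.8$ and $0.2<R<0.8$
contain fractions 0.392 and 0.216 of the $\rho_L$ decays, and 0.104 and 0.792 of
the $\rho_T$ decays.

We now come to the basic inequality. Take any real weight $w(u)$ and put
$\bar w_\lambda(\xi)=\sum_uw(u)D_\lambda(u|\xi)$. For every background,
Eq.~(\ref{K}) gives
\beq
\sum_{u,v}w(u)K(u,v)w(v)=\int d\xi\,
\left(f_{++}\bar w_+^2+f_{--}\bar w_-^2\right)\ \ge\ 0 .
\label{pos}
\eeq
Thus {\em the background matrix $K$ is positive semidefinite, for any decay
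dynamics, detector response, production spectrum and net polarisation}.

As a first application, choose for $w$ the tag $t=+1$ if $R>0.8$ and $t=-1$ if
$0.2<R<0.8$, discarding jets with smaller $R$. The asymmetric fraction of the
accepted background events then obeys
\beq
a=\frac{1-\langle t_1t_2\rangle}{2}\ \le\ \frac12 .
\label{half}
\eeq
For the signal at fixed $\xi$ one has instead $a=(1-m_+m_-)/2$, where
$m_\lambda$ is the mean tag of accepted jets with $P_\tau=\lambda$. This exceeds
$1/2$ whenever $m_+>0>m_-$. The two percentages of Ref.~\cite{MR} do lie on
opposite sides of $1/2$, although their selection is not exactly of our form. If
$N_a$ out of $N$ independent events are asymmetric, Eq.~(\ref{half}) bounds the
$p$-value of every background hypothesis by $2^{-N}\sum_{j\ge N_a}\binom Nj$.
No nuisance parameter appears in this expression.

A two-valued tag wastes information, and one would also like to avoid choosing
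the weight from a simulation. For events in the bins $(u_e,v_e)$, define
\beq
E_N=\int_{[-1,1]^n}\frac{d^nw}{2^n}\,\prod_{e=1}^N\,
\bigl[1-w(u_e)w(v_e)\bigr].
\label{E}
\eeq
Each factor is non-negative, and by Eq.~(\ref{pos}) its background expectation is
at most 1. So $\langle E_N\rangle\le1$, and Markov's inequality gives
\beq
{\rm Prob}\,(E_N\ge1/\alpha)\ \le\ \alpha
\label{markov}
\eeq
for every background, every $N$ and every $\alpha>0$. Hence $1/E_N$ is a
calibration-free $p$-value. The same holds for the product in Eq.~(\ref{E}) with
any one weight $|w|\le1$ fixed in advance. Statistics of this kind are known as
e-values \cite{GHK}, and the averaging over $w$ follows Ref.~\cite{Cover}.

To see how well this test performs, consider a sample with a fixed response
$D_\lambda(u)$. An example is a narrow resonance at fixed rapidity difference
$\Delta\eta$, for which $p_T=M/(2\cosh\frac{\Delta\eta}{2})$. Let $d_\pm(u)$ be
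the normalised distributions of accepted jets, with $d_+\ne d_-$. Let
$F_{\lambda\lambda'}$ be the accepted fractions, with $F_{+-}=F_{-+}$, and let
$W(u)$ be the single-jet distribution. The covariance of the two polarisations is
$-\kappa$, where $\kappa=4(F_{+-}^2-F_{++}F_{--})$, so that a pure signal has
$\kappa=1$. Since $d_\lambda$ is linear in $\lambda$, the joint distribution for
$\kappa>0$ is
\beq
W(u,v)=W(u)W(v)\bigl[1-w_*(u)w_*(v)\bigr],\qquad
w_*=\sqrt\kappa\;\frac{d_+-d_-}{2W}.
\label{W}
\eeq
The condition $W(u,u)\ge0$ implies $|w_*|\le1$. The mutual information of the two
jets follows on expanding $(1-z)\ln(1-z)=-z+\sum_{j\ge2}z^j/[j(j-1)]$:
\beq
I=\sum_{u,v}W(u,v)\ln\bigl[1-w_*(u)w_*(v)\bigr]
=\sum_{j\ge2}\frac{\mu_j^2}{j(j-1)}\ \ge\ \frac{\mu_2^2}{2},
\label{I}
\eeq
where $\mu_j=\sum_uW(u)w_*(u)^j$ and $\mu_1=0$.

We claim that {\em the $p$-value $1/E_N$ falls as $e^{-NI+o(N)}$ or faster, and
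no calibration-free test on the same bins has a larger exponent}. For the first
part, let $\Phi(w)=\sum W(u,v)\ln[1-w(u)w(v)]$. This is continuous inside the
cube, and it tends to $I$ along the segment from 0 to $w_*$, because the bracket
in Eq.~(\ref{W}) is positive wherever $W(u,v)>0$. So there is a small closed cube
$U$ in the interior on which $\Phi$ is as close to $I$ as we wish. Restricting
the integral (\ref{E}) to $U$ and using Jensen's inequality, we find
\beq
\ln E_N\ \ge\ \ln\frac{{\rm vol}\,U}{2^n}
+\sum_{e=1}^N\bigl\langle\ln[1-w(u_e)w(v_e)]\bigr\rangle_{w\in U}.
\label{jensen}
\eeq
The law of large numbers now gives $\liminf N^{-1}\ln E_N\ge I$ with probability
one.

For the second part, note that $W(u)W(v)$ is itself an allowed background: it
comes from a pure $(++)$ source with $D_+\propto W$. The relative entropy of $N$
events of type (\ref{W}) with respect to this background is $NI$. Consider a test
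with false-alarm probability $\alpha$ and detection probability $q$. Relative
entropy cannot increase when the data are reduced to a yes-no decision, so
\beq
NI\ \ge\ q\ln\frac q\alpha+(1-q)\ln\frac{1-q}{1-\alpha}
\ \ge\ q\ln\frac1\alpha-\ln2 .
\eeq
If $q\to1$, then $\limsup N^{-1}\ln(1/\alpha)\le I$, which proves the claim. Thus
$E_N$ reaches the optimum without being told $d_\pm$ or $\kappa$.

For a pure signal with ideal polarimetry and no cuts, $d_\pm=(1\pm z)/2$ in terms
of the polarimetric variable $z\in[-1,1]$. Then $w_*=z$, and partial fractions
give
\beq
I=\sum_{j\ge1}\frac1{2j(2j-1)(2j+1)^2}=\ln2+\frac{\pi^2}{16}-\frac54=0.0600 .
\eeq
The $5\sigma$ level corresponds to $\ln(1/\alpha)=15.07$, and hence to about 250
events. A perfectly known, unpolarised DY template would give the exponent
$2\sum_{j\ge1}1/[(2j-1)(2j+1)^2]=0.266$. So in this limit the price of giving up
all calibration is a factor of about four in statistics.

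Tab.~1 shows the results for the model (\ref{model}) with a cut $x>c$ on both
jets. A 60~GeV cut on the decays of a 200 (300)~GeV Higgs boson at
$\Delta\eta=0$ corresponds to $c=0.6$ (0.4). The only non-polynomial integral
needed is
\beq
\int_c^1L_-\,dx=(1-c)^2+8r(1-c)+8r(1+r)\ln c+8r^2\,\frac{1-c}{c},\qquad c\ge r .
\eeq
For $c=0.6$ the signal has $a=0.596$, so that 1000 events exceed the bound
(\ref{half}) by $6\sigma$ on average. The weighted test needs at most about 800
events for each of the cuts shown. As in Ref.~\cite{MR}, these figures refer to a
pure signal sample. They omit the $a_1$ and all detector effects, which would
change the power of the test but not the validity of Eq.~(\ref{markov}) for
matched pairs.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c||c|c|c||c|c|}
\hline
$c$ & $m_+$ & $m_-$ & $a$ (signal) & $\mu_2$ & $N_5$\\
\hline
0   & 0.348 & $-0.089$ & 0.515 & 0.202 & 740\\
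0.4 & 0.431 & $-0.323$ & 0.570 & 0.195 & 800\\
0.6 & 0.504 & $-0.381$ & 0.596 & 0.222 & 620\\
0.8 & 0.564 & $-0.509$ & 0.644 & 0.291 & 360\\
\hline
\end{tabular}
\end{center}
\caption{Signal values in the model (\ref{model}), for $x>c$ and $R>0.2$. For
$\mu_2$ the jets are classified as $\pi$, $\rho$ with $R>0.8$ and $\rho$ with
$R<0.8$, and each class is divided at $x=0.4$, 0.6 and 0.8. The last column is
$N_5=15.07/(\mu_2^2/2)$, rounded up. By Eq.~(\ref{I}), at this sample size the
expected $\ln(1/p)$ for the fixed weight $w_*$ is above the $5\sigma$ level.}
\end{table}

We next consider a signal lying on top of a background, with the common
transverse momentum $p$ of the $\tau$'s unmeasured. Let $k_0<p<p_{\max}$, where
$k_0>0$ is the jet threshold. Write $b_\pm(p)=f_{\pm\pm}$ and
$s(p)=2f_{+-}=2f_{-+}$ for the spectra. The left side of Eq.~(\ref{pos}) becomes
\beq
Q[w]=\int dp\,\left(b_+\bar w_+^2+b_-\bar w_-^2+s\,\bar w_+\bar w_-\right).
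\label{Q}
\eeq
The reach of the method is decided by the condition
\beq
s(p)\ >\ 2\sqrt{b_+(p)\,b_-(p)} .
\label{thr}
\eeq
{\em If this fails at almost every $p$, no calibration-free test on this sample
can detect the signal. If it holds on a set of non-zero measure, and the jet
$p_T$ and decay mode are resolved in the model (\ref{model}), then $E_N$ grows
exponentially for sufficiently fine bins.}

For the first statement, suppose that $s^2\le4b_+b_-$. Where $b_+>0$, define
\beq
D'_+=\frac{2b_+D_++sD_-}{2b_++s},\quad D'_-=D_-,\quad
b'_+=\frac{(2b_++s)^2}{4b_+},\quad b'_-=b_--\frac{s^2}{4b_+}.
\eeq
Where $b_+=0$ there is no signal and nothing need be changed. The primed
quantities describe an allowed background, and substitution in Eq.~(\ref{K})
gives exactly the same $K$. No test can then have a detection probability above
its false-alarm probability.

For the second statement, let $d\nu=(b_++b_-+s)\,dp$. The form (\ref{Q}) is
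continuous on pairs $(\bar w_+,\bar w_-)$ of functions in $L^2(\nu)$. It is
negative for some pair, namely the negative eigenvector of the integrand on the
set where (\ref{thr}) holds, and zero elsewhere. It is therefore enough to show
that the pairs arising from bounded weights $w$ are dense.

If they were not, some non-zero $(\varphi_+,\varphi_-)$ would be orthogonal to
all of them. Then $\int d\nu\,(\varphi_+D_++\varphi_-D_-)$ would vanish in each
decay mode, at almost every jet momentum $k=xp>k_0$. Let $p_*$ be the upper end
of the support of the measures $\varphi_\pm d\nu$, and put
\beq
J_\pm(k)=\int_{p>k}\frac{p-k}{p^2}\,\varphi_\pm\,d\nu .
\eeq
For $\max(k_0,rp_*)<k<p_*$, the $\pi$ and $\rho$ distributions of
Eq.~(\ref{model}) give
\beq
kJ_+'=J_-,\qquad (1-r)\,k\,(J_+'+2rJ_-')=rJ_++(1-2r^2)J_- .
\eeq
This is a regular linear system with $J_\pm(p_*)=0$, so $J_\pm$ vanish on the
whole interval. Then so do $\varphi_\pm d\nu$, contradicting the definition of
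$p_*$. Hence $Q[w]<0$ for some bounded $w$, which can be approximated by a step
function. A small multiple of that function has $\Phi>0$, and
Eq.~(\ref{jensen}) gives the exponential growth.

Note that the condition (\ref{thr}) involves the true line shape, before any
smearing by the neutrinos. At fixed $\Delta\eta$, a sufficiently narrow resonance
satisfies it however small its share of a wide mass window, although the bins
must then be fine and the sample large.

The threshold disappears altogether if the data provide two signal-free samples
with the same fixed response and different net polarisations. This is the
two-population method of Ref.~\cite{HW}, applied to our problem. A sample with
accepted signal fraction $F$ satisfies
\beq
\langle t_1t_2\rangle=\tfrac12(m_++m_-)\langle t_1+t_2\rangle-m_+m_-
-\tfrac12F\,(m_+-m_-)^2,
\eeq
as one checks for each of the four polarisation combinations. Provided
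$m_+\ne m_-$, the two samples with $F=0$ determine $m_++m_-$ and $m_+m_-$, and
thus $(m_+-m_-)^2$. Any value of $F$ can then be measured from the data alone.

We turn now to unmatched pairs, which arise in DY events with recoil and in
$t\bar t$ events. At given $\xi$ and $\lambda$, the two mean tags may differ, and
\beq
\langle t_1t_2\rangle=m_{1\lambda}m_{2\lambda}
=\tfrac14(m_{1\lambda}+m_{2\lambda})^2-\tfrac14(m_{1\lambda}-m_{2\lambda})^2 .
\label{mm}
\eeq
So Eq.~(\ref{half}) survives whenever the two means have the same sign. In the
model (\ref{model}) this is always the case, because {\em $m_+>0>m_-$ for every
cut $0\le c<1$}. Indeed, $m_\lambda$ has the sign of
$G_\lambda(c)=\int_c^1g_\lambda\,dx$, where
$g_\lambda=\Pi_\lambda+0.176L_\lambda-0.688T_\lambda$. Both $g_\pm$ are positive
for $0<x<r$, while for $x>r$
\beq
\begin{array}{l}
g_+=1.711x-0.590,\\[1mm]
g_-=(1-x)\bigl[1.728\,(1-2r/x)^2-0.540\bigr]-0.523\,(x-r).
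\end{array}
\eeq
The function $G_+$ is concave on $[r,1]$, with $G_+(r)=0.347$ and $G_+(1)=0$, and
it is larger than $G_+(r)$ for $c<r$. Hence it is positive. For $x\ge2r$ the
first term of $g_-$ is below 0.08 and the subtracted term is above 0.09, so
$g_-<0$. For $r<x<2r$ the square bracket decreases, so $g_-$ decreases while the
bracket is positive and is negative afterwards. Thus $g_-$ changes sign only
once, from positive to negative. Since $G_-(0)=-0.106$ and $G_-(1)=0$, it follows
that $G_-<0$. In this model the bound $a\le1/2$ therefore holds for DY with any
recoil and for $t\bar t$, with arbitrary momentum spectra.

When the $\tau$ momenta are reconstructed, one can avoid both the matching and
the decay model. Choose three cells $i=1,2,3$ in the $(p_T,\eta)$ plane of a
single $\tau$, small enough for the response to be constant in each. The three
responses may be completely unrelated. Let $\Delta_i$ be the value of $m_+-m_-$
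in cell $i$. For events with one $\tau$ in cell $i$ and the other in cell $j$,
the covariance of the tags is
$C_{ij}=(F_{++}F_{--}-F_{+-}F_{-+})_{ij}\,\Delta_i\Delta_j$. Each $\Delta_i$
appears twice around the triangle, so every background obeys
\beq
C_{12}\,C_{23}\,C_{31}\ \ge\ 0 ,
\eeq
while a pure signal gives a negative product if no $\Delta_i$ vanishes. Under the
background hypothesis at least one $C_{ij}$ is non-negative. Requiring Fisher's
one-sided exact test to find all three negative at level $\alpha$ therefore has a
false-alarm probability of at most $\alpha$ \cite{Berger}. The symmetry between
the two charges is still assumed, and it cannot be dropped: interchanging $D_+$
and $D_-$ for the $\tau^+$ alone would turn the signal into a background.

Finally, let us bound the effect of departures from our assumptions. Suppose that
$|m_{1\lambda}-m_{2\lambda}|\le2\delta$ whenever these means have opposite signs.
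By Eq.~(\ref{mm}), their product is then at least $-\delta^2$. Suppose also that
the response depends on the azimuthal orientation of the jet. The acceptance and
the tag-weighted acceptance then become $2\times2$ matrices in $\lambda$. Let
their off-diagonal elements be at most $\zeta<1$ times the geometric mean of the
two diagonal acceptances. The $(++)$ and $(--)$ states can now interfere, but the
off-diagonal element of their density matrix is at most $\sqrt{f_{++}f_{--}}$. If
$n_\pm$ are the two accepted rates without interference, both the total rate and
the rate weighted by $t_1t_2$ change by at most
$2\zeta^2\sqrt{n_+n_-}\le\zeta^2(n_++n_-)$. This gives
$\langle t_1t_2\rangle\ge-(\delta^2+\zeta^2)/(1-\zeta^2)$. Allowing for a
fraction $\epsilon$ of events of any other kind, we obtain
\beq
a\ \le\ a_{\max}=\epsilon+(1-\epsilon)\,\frac{1+\delta^2}{2(1-\zeta^2)} .
\label{amax}
\eeq
The binomial test then uses $a_{\max}$ in place of $1/2$. If the same bounds hold
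for all weights $|w|\le1$, Eq.~(\ref{markov}) remains valid after each factor in
Eq.~(\ref{E}) is divided by $2a_{\max}$.

Modelling errors common to the two jets thus have no effect on the bound, and
differences between the jets enter only at second order. Even
$\delta=\zeta=0.1$ raises it only to 0.510. The fraction $\epsilon$ enters
linearly. It includes $\tau$'s whose helicity is flipped by mass or radiative
effects, as well as fake $\tau$-jets from QCD and $W+{}$jets events, and it has
to be bounded separately.

To summarise, the $\tau$-polarisation test for $H/A\to\tau^+\tau^-$ can be made
without simulated templates. Matched equal-polarisation backgrounds satisfy the
inequality (\ref{pos}), which limits their asymmetric fraction to one half. The
statistic (\ref{E}) gives a $p$-value valid at every sample size and attains the
optimal calibration-free exponent, the mutual information of the two jets. It can
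detect a signal above the threshold (\ref{thr}), and below that threshold no
calibration-free test can do so without further data. Correct templates remain
more powerful, and the event numbers quoted here are for an idealised detector.
The sensitivity of a real experiment, together with the sizes of $\delta$,
$\zeta$ and $\epsilon$, remains to be evaluated.

\begin{thebibliography}{99}
\bibitem{BHM} B.K. Bullock, K. Hagiwara and A.D. Martin, Nucl. Phys. B395 (1993)
499.
\bibitem{MR} S. Moretti and D.P. Roy, hep-ph/0206206.
\bibitem{PRWW} T. Pierzcha{\l}a, E. Richter-Was, Z. Was and M. Worek, Acta Phys.
Polon. B32 (2001) 1277, hep-ph/0101311.
\bibitem{RBS} P.L. Rosendahl, T. Burgess and B. Stugu, arXiv:1105.6003.
\bibitem{Spinner} S. Banerjee, J. Kalinowski, W. Kotlarski, T. Przedzinski and
Z. Was, Eur. Phys. J. C73 (2013) 2313.
\bibitem{DDDR} M. Davier, L. Duflot, F. Le Diberder and A. Roug\'e, Phys. Lett.
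B306 (1993) 411.
\bibitem{WR} D. Winterbottom and L. Russell, arXiv:2608.10961.
\bibitem{ATLAS} ATLAS Collaboration, arXiv:1709.03490.
\bibitem{Mai} For a review, see J.-F. Mai, arXiv:1907.04054.
\bibitem{Clauser} J.F. Clauser, Phys. Rev. D9 (1974) 853.
\bibitem{LHCO} G. Kasieczka et al., arXiv:2101.08320, Sec.~5.2.
\bibitem{CLEO} CLEO Collaboration, hep-ex/9701012.
\bibitem{Wang} D. Wang, X. Hao, L. Liu, L. Wu and T. Li, arXiv:2605.13250.
\bibitem{ACM} J.A. Aguilar-Saavedra, J.A. Casas and J.M. Moreno,
arXiv:2603.19389.
\bibitem{GHK} P. Gr\"unwald, R. de Heide and W. Koolen, arXiv:1906.07801.
\bibitem{Cover} T.M. Cover, Math. Finance 1 (1991) 1.
\bibitem{HW} S.L. Hui and S.D. Walter, Biometrics 36 (1980) 167.
\bibitem{Berger} This is an intersection-union test; see R.L. Berger,
Technometrics 24 (1982) 295.
\end{thebibliography}

\end{document}
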